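\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\la{\lambda}
\def\al{\alpha}
\def\om{\omega}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\de{\partial}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\Ker{{\rm Ker}\,}
\def\ad{{\rm ad}\,}
\def\tr{{\rm tr}\,}
\def\pr{{\rm pr}}
\def\lin{{\rm span}\,}
\def\tL{{}^t\!L}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\J{{\cal J}}
\def\O{{\cal O}}
\def\R{{\cal R}}
\def\S{{\cal S}}
\def\U{{\cal U}}
\def\Z{{\cal Z}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\be{\begin{enumerate}}
\def\ee{\end{enumerate}}
\def\noi{\noindent}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\par\hfill Q.E.D.\bigskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
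\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A complete criterion for local solvability of dissipative second
order operators on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which left-invariant operators
$$
L=\sum_{j,k=1}^{2n}a_{jk}V_jV_k+i\al U
$$
on the Heisenberg group are locally solvable, for every complex symmetric
matrix $A=(a_{jk})$ with $\Re A\ge0$ and every $\al\in\CC$. Depending on
the Jordan blocks of the Hamilton map at its real eigenvalues, solvability
is governed by a diophantine condition, holds for all $\al$, or is
governed by inequalities for $\Re\al$. In the last case it can fail on
whole half-planes. This removes all additional hypotheses from the
solvability theorems of D.~M\"uller (2003) and settles the exceptional
values and the examples which he left open.
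\end{abstract}

\section{Introduction}\label{introduction}

Let $(x,y,u)\in\RR^n\times\RR^n\times\RR$ be the usual coordinates on the
Heisenberg group $\HH_n$, let
$$
X_j=\de_{x_j}-\tfrac12y_j\de_u,\qquad Y_j=\de_{y_j}+\tfrac12x_j\de_u,
\qquad U=\de_u,
$$
and put $(V_1,\dots,V_{2n}):=(X_1,\dots,X_n,Y_1,\dots,Y_n)$. This article
deals with the operators
\begin{equation}\label{1a}
L=\sum_{j,k=1}^{2n}a_{jk}V_jV_k+i\al U,\qquad \al\in\CC,
\end{equation}
where the complex symmetric matrix $A=(a_{jk})$ satisfies the
dissipativity condition $\Re A\ge0$. We call $L$ locally solvable if, on
some neighborhood of the origin, every test function is the image under
$L$ of a distribution. Our aim is a necessary and sufficient condition for
this property.

For real matrices $A$ such a condition was found by M\"uller and Ricci
\cite{MR}. Particular classes of complex matrices were studied by De~Mari,
M\"uller, Peloso, Ricci and Zhang \cite{DPR}, \cite{MPR1}, \cite{MPR2},
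\cite{MZ}, and those satisfying the cone condition $|\Im A|\le C\,\Re A$
by M\"uller and Ricci \cite{MRcone}.

The work closest to ours is M\"uller's article \cite{M}. Under a
hypothesis (R) on the generalized eigenspaces of the Hamilton map $S$ of
$A$, its main theorem derives solvability of $L$ from that of certain
operators built from the part $S_r$ of $S$ with real eigenvalues. These
operators are then treated when the nilpotent part of $S_r$ has square
zero and a commutation hypothesis (C) holds. Examples in \cite{M} show
that in general the operators built from $S_r$ are neither dissipative nor
solvable, and the problem is left open there even for nilpotent $S$.
M\"uller later proved that in high rank, dissipativity of some multiple
$e^{i\theta}A$ is generically necessary for solvability \cite{M1}. The
sequel to that article is \cite{M2}. We have not been able to consult its
printed text, and our comparisons and theorem numbers refer to \cite{M}.

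Theorem \ref{2A} below solves the problem under the sole assumption
$\Re A\ge0$. One of its three cases has no counterpart in the results just
described. For instance, on $\HH_2$ the operator
$$
X_2^2+2iX_1Y_2+i\al U
$$
is locally solvable if and only if $\Re\al=0$.

As in \cite{M}, we reduce to Hamilton maps with real spectrum. However, we
replace $S_r$ by the compression of $S$ to a suitable {\it real}
symplectic subspace, which depends on the sign of the central frequency.
This compression is always dissipative. In the Schr\"odinger representation
it is a damped transport operator, which can be analyzed completely.

The results are stated in Section \ref{results}. Section \ref{algebra}
contains the linear algebra, which is applied to examples in Section
\ref{examples}. Section \ref{criteria} relates solvability to estimates in
the Schr\"odinger representation. The reduction is carried out in Section
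\ref{reduction}, and the proof of Theorem \ref{2A} is completed in Section
\ref{real}. Section \ref{tempered} deals with fundamental solutions.

\section{Statement of the results}\label{results}

We mostly follow the notation of \cite{M}. Let $V=\RR^{2n}$ and
$\sigma(v,w)={}^tvJw$, where $J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}$.
We extend $\sigma$ bilinearly to $V^\CC$, and $\bot$ always refers to
$\sigma$. For $w\in V^\CC$ put $X_w:=\sum_jw_jV_j$, so that
$[X_v,X_w]=\sigma(v,w)U$. The {\it Hamilton map} of $A$ is
$S:=-AJ\in{\mathfrak{sp}}(V^\CC,\sigma)$, and we write the operator
\eqref{1a} as $L=L_{S,\al}=L_S+i\al U$. Then
\begin{equation}\label{2a}
[L_S,X_w]=-2X_{Sw}U.
\end{equation}
Let $Q(v,w):=\sigma(v,Sw)$, and split $S=S_1+iS_2$ and $Q=Q_1+iQ_2$ into
real and imaginary parts. Our standing assumption $\Re A\ge0$ means that
$Q_1\ge0$ on $V$.

Denote by $V_\la$ the generalized eigenspace of $S$ for $\la$. Recall that
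$V_\la\bot V_\mu$ unless $\la+\mu=0$. We have
$$
V^\CC=V^+\oplus V_r\oplus V^-,\qquad
V^\pm:=\bigoplus_{\pm\Im\la>0}V_\la,\quad
V_r:=\bigoplus_{\la\in\RR}V_\la .
$$
The spaces $V^\pm$ are isotropic, and $V_r$ is symplectic. Let $S_r$ be
equal to $S$ on $V_r$ and to $0$ on $V^\pm$, and let $N_r$ be the
nilpotent part of $S_r$. Let $\om_1,\dots,\om_{n_1}$ be the eigenvalues of
$S$ on $V^+$, repeated according to multiplicity, and put
$$
\nu:=\sum_{j=1}^{n_1}\Im\om_j\qquad(\nu:=0\ \text{ if }n_1=0).
$$
We call a sign $\ve\in\{+,-\}$ {\it critical} if $V^\ve$ contains no
non-zero real vector.

If $N_r=0$, then by Lemma \ref{3B} there is a real symplectic basis in
which
\begin{equation}\label{2b}
L_{S_r}=-\sum_{j=n_1+1}^n i\om_j(X_j^2+Y_j^2),\qquad
\om_{n_1+1},\dots,\om_n\in\RR.
\end{equation}
In this case we set, with $\NN=\{0,1,2,\dots\}$,
$$
e(k):=-i\sum_{j=1}^n(2k_j+1)\om_j,\qquad k\in\NN^n.
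$$

\begin{theorem}\label{2A}
Let $\Re A\ge0$ and $\al\in\CC$.
\be
\item[(i)] If $N_r=0$, then $L_{S,\al}$ is locally solvable if and only if
for every critical sign $\ve$ there are $C>0$ and $M\in\NN$ such that
\begin{equation}\label{2c}
|\ve\al-e(k)|\ge C(1+|k|)^{-M}\qquad\forall k\in\NN^n.
\end{equation}
\item[(ii)] If $N_r\ne0$ and $S_1N_r=0$, then $L_{S,\al}$ is locally
solvable.
\item[(iii)] If $S_1N_r\ne0$, then $L_{S,\al}$ is locally solvable if and
only if
\begin{equation}\label{2d}
\ve\,\Re\al\le\nu\qquad\text{for every critical sign }\ve.
\end{equation}
\ee
Whenever $L_{S,\al}$ is locally solvable, there is an $s\in\NN$ such that,
for every bounded open set $\Omega$ and every $f\in L^2(\Omega)$, the
equation $L_{S,\al}F=f$ in $\Omega$ has a solution $F$ in the Sobolev
space $H^{-s}$.
\end{theorem}

\begin{corollary}\label{2B}
Let $\Re A\ge0$.
\be
\item[(i)] If $N_r\ne0$ and $N_r^3=0$, then $L_{S,\al}$ is locally
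solvable for every $\al\in\CC$.
\item[(ii)] If $S$ has purely real spectrum and $N_r\ne0$, then
$L_{S,\al}$ is locally solvable if and only if $S_1N_r=0$ or $\Re\al=0$.
\ee
\end{corollary}

Part (i) follows by means of Lemma \ref{3B}(d). In part (ii), both signs
are critical and $\nu=0$. The next result is Theorem 2.1(i) of \cite{M}
without hypothesis (R).

\begin{theorem}\label{2C}
If $\Re A\ge0$ and $|\Re\al|<\nu$, then $L_{S,\al}$ has a tempered
fundamental solution.
\end{theorem}

\begin{remarks}\label{2D}
{\rm
(a) Theorem \ref{2A} replaces the sufficient condition of
\cite[Theorem 2.1(ii)]{M} by an explicit characterization. It also extends
Theorems 2.5 and 2.7 and Proposition 7.3 of \cite{M}, in all of which
$N_r^2=0$. In Theorem 2.7(i) of \cite{M}, the proviso $S_r\ne0$ has to be
read as $N_r\ne0$; see Example \ref{4D}.

\noi(b) Since $L$ may be multiplied by a constant, Theorem \ref{2A}
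applies whenever $\Re(e^{i\theta}A)\ge0$ for some $\theta\in\RR$. By
\cite[Corollary 1.4]{M1}, this condition is necessary for local
solvability if $S_1$, $S_2$ and $[S_1,S_2]$ are linearly independent,
every non-zero real combination of $\Re A$ and $\Im A$ has rank at least
$3$, and some such combination has rank at least $17$. For these matrices,
local solvability is therefore decided without any sign assumption.}
\end{remarks}

\section{On the singular space of $S$}\label{algebra}

Since $Q_1\ge0$, for $v\in V^\CC$ we have
\begin{equation}\label{3a}
\Re Q(\overline v,v)=Q_1(\overline v,v)\ge0,\quad
\text{with equality if and only if }S_1v=0.
\end{equation}
Following Hitrik and Pravda-Starov \cite{HP}, we introduce the
{\it singular space}
$$
K:=\{v\in V:S_1S_2^jv=0\ \ \forall j\in\NN\},\qquad\text{so that}\quad
K^\bot=\sum_jS_2^jS_1(V).
$$
Then $K^\CC$ is the largest $S$-invariant subspace of $\Ker S_1$, and
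$S=iS_2$ on it. Decompose $K=K^+\oplus K^0\oplus K^-$ according to the
sign of the real part of the eigenvalues of $S_2|_K$. Thus
$(K^\pm)^\CC=K^\CC\cap V^\pm$ and $(K^0)^\CC=K^\CC\cap V_r$. The space
$$
W:=K^0\cap(K^0)^\bot
$$
is isotropic and $S_2$-invariant.

For the Hermitian form $\kappa(v):=i\sigma(\overline v,v)$ and for
$v(t):=e^{itS}v$, differentiation gives
\begin{equation}\label{3b}
\frac d{dt}\kappa(v(t))=-2Q_1(\overline{v(t)},v(t)).
\end{equation}
The first lemma is a version of a familiar positivity property (compare
\cite{Sj}, \cite{H3}, \cite{HP}).

\begin{lemma}\label{3A}
We have $V^\pm\cap V=K^\pm$. If the sign $+$ is critical, then $\kappa$ is
positive definite on $V^+$.
\end{lemma}

\pf If $v\in V^+$, then $v(t)\to0$ as $t\to+\infty$, hence
$\kappa(v)=2\int_0^\infty Q_1(\overline{v(t)},v(t))\,dt$. This is
non-negative. By \eqref{3a} it vanishes only if $S_1v(t)=0$ for all
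$t\ge0$, that is, only if $v\in K^\CC$. As $\kappa$ vanishes on real
vectors, both claims on $V^+$ follow. For $V^-$, let $t\to-\infty$.
\qed

\begin{lemma}\label{3B}
\be
\item[(a)] The orthogonal complement of $(K^0)^\CC$ in $V_r$ is $W^\CC$.
\item[(b)] $S_1N_r=0$ if and only if $S_2|_W$ is semisimple.
\item[(c)] If $N_r=0$, then $V_r=(K^0)^\CC$, $W=0$, and \eqref{2b} holds
in a suitable real symplectic basis.
\item[(d)] If $N_r^3=0$, then $S_1N_r=0$.
\ee
\end{lemma}

\pf (a) This complement $G$ is $S$-invariant, and $G\cap K^\CC=W^\CC$. If
$G\ne W^\CC$, there is a $v\in G\setminus W^\CC$ with $Sv=\la v+w$, where
$\la\in\RR$ and $w\in W^\CC$. Since
$\sigma(\overline v,w)=\overline{\sigma(v,\overline w)}=0$, the number
$Q(\overline v,v)=\la\sigma(\overline v,v)$ is purely imaginary, so
$S_1v=0$. Hence $\CC v+W^\CC$ is an $S$-invariant subspace of $\Ker S_1$.
This gives $v\in K^\CC$, a contradiction.

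(b) The range of $N_r$ is an $S$-invariant subspace of $V_r$. So
$S_1N_r=0$ if and only if $N_r(V_r)\subset(K^0)^\CC$. By (a), and because
$N_r$ is skew with respect to $\sigma$, this is equivalent to
$N_r(W^\CC)=0$. On $W^\CC$, the map $N_r$ is the nilpotent part of $iS_2$.

(c) If $Sv=\la v$ with $\la\in\RR$, then $S_1v=0$ by \eqref{3a}. Hence
\begin{equation}\label{3c}
v\in K^\CC\quad\text{and}\quad S\overline v=-\la\overline v,
\end{equation}
as observed by H\"ormander \cite[Proposition 4.4]{H3}. If $N_r=0$, it
follows that $V_r=(K^0)^\CC$, that $W=0$, and that
$\overline{V_\la}=V_{-\la}$ for real $\la$. In particular, $\kappa$ is
non-degenerate on $V_\la$. For each $\la>0$ take the real and imaginary
parts of a suitably normalized $\kappa$-orthogonal basis of $V_\la$, and
add real symplectic bases of $V_0\cap V$ and of $(K^0)^\bot$. This gives
\eqref{2b}.

(d) Let $v\in V_\la$, $\la\in\RR$, and put $w:=N_r^2v$. Then $Sw=\la w$,
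so \eqref{3c} gives $S_1w=0$ and $N_r\overline w=0$. Therefore
$\sigma(\overline w,N_rv)=\sigma(\overline w,w)=0$, and
$\kappa(v(t))=\kappa(v+itN_rv-\frac12t^2w)$ is a polynomial of degree at
most two. The coefficient of $t^2$ on the right-hand side of \eqref{3b}
must then vanish. It equals $-2Q_1(\overline{N_rv},N_rv)$, so
$S_1N_rv=0$.
\qed

Suppose now that the sign $+$ is critical. Since $V^+$ is isotropic and
$\kappa>0$ on it, $E:=V\cap(V^++\overline{V^+})$ is a symplectic subspace
of dimension $2n_1$. Put
$$
F:=E^\bot=V\cap(V^+)^\bot,
$$
let $\pr$ be the projection onto $F^\CC$ along $E^\CC$, and let
$S'=S_1'+iS_2':=\pr\circ S|_{F^\CC}$. This is the Hamilton map of $Q|_F$,
a form whose real part is clearly non-negative. It will be our substitute
for $S_r$.

\begin{proposition}\label{3C}
Let the sign $+$ be critical. Then $S'$ is similar to $S|_{V_r}$, and the
following hold:
\be
\item[(a)] $K^0\subset F$, $S'=S$ on $K^0$, and $W$ is the orthogonal
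complement of $K^0$ in $F$;
\item[(b)] $W=\sum_j(S_2')^jS_1'(F)$;
\item[(c)] all eigenvalues of $S_2'$ are purely imaginary.
\ee
\end{proposition}

\pf We have $(V^+)^\bot=V^+\oplus V_r=V^+\oplus F^\CC$, and $V^+$ is
$S$-invariant. So $\pr:V_r\to F^\CC$ is a symplectic isomorphism which
intertwines $S$ and $S'$. It fixes $K^0$, since
$K^0\subset V\cap(V^+)^\bot=F$. Now (a) follows from Lemma \ref{3B}(a).

For (b) we must show that the singular space $K'$ of $S'$ is $K^0$. By
(a), $K^0\subset K'$. If $v\in K'$, then $Q_1(v,v)=\sigma(v,S_1'v)=0$, so
$S_1v=0$. Hence $S_2v=-iSv$ lies in $V\cap(V^+)^\bot=F$, and thus
$S_2v=S_2'v\in K'$. This shows that $K'\subset K$ and that $S=S'$ on $K'$.
Since $S'$ has real spectrum, $K'\subset K^0$.

Finally, $S_1'$ vanishes on $K^0$ and maps $F$ into $K^0$. So $S'$ and
$iS_2'$ agree on $(K^0)^\CC$ and on $(F/K^0)^\CC$, which proves (c).
\qed

\section{Examples}\label{examples}

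We identify $w$ with $X_w$ and compute $S$ from \eqref{2a}.

\begin{example}\label{4A}
{\rm On $\HH_2$, let $L_S=X_2^2+2iX_1Y_2$. Then
$$
SY_1=-iY_2,\quad SY_2=-X_2,\quad SX_2=iX_1,\quad SX_1=0.
$$
So $S=N_r$ and $S_1N_rY_1=iX_2\ne0$. Hence $L_{S,\al}$ is locally solvable
if and only if $\Re\al=0$. In particular, the exponent $3$ in Corollary
\ref{2B}(i) is best possible.

On $\HH_3$, add the term $X_3^2+i(X_3Y_3+Y_3X_3)$ to $L_S$. Now $\nu=1$,
$V^+=\CC X_3$ and $V^-=\CC(Y_3-\frac i2X_3)$, so that only the sign $-$ is
critical. The resulting operator is locally solvable if and only if
$\Re\al\ge-1$.}
\end{example}

\begin{example}\label{4B}
{\rm For Example 2.3 of \cite{M},
$$
L_S=(Y_1+X_3)^2+Y_3^2+2i(X_1Y_2-X_2Y_1-Y_2Y_3),
$$
the range $|\Re\al|\ge1$ was left open. One finds
$K^\bot=\lin\{Y_1,Y_2,X_3,Y_3\}$ and $K=W=\lin\{Y_1,Y_2\}$, with
$S_2Y_1=-Y_2$ and $S_2Y_2=Y_1$. By Lemma \ref{3B}(b),(c) we are in case
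(ii), so $L_{S,\al}$ is locally solvable for every $\al\in\CC$.}
\end{example}

\begin{example}\label{4C}
{\rm For Example 2.4 of \cite{M},
$$
L_S=X_2^2+X_3^2+Y_3^2+2i(X_1Y_2+bX_2Y_3),\qquad b\in\RR\setminus\{0\},
$$
we have $K=W=\lin\{X_1,X_2\}$, with $S_2X_2=X_1$ and $S_2X_1=0$. The
non-zero eigenvalues of $S$ are $\pm i$, and they are simple. We are in
case (iii) and both signs are critical. So $L_{S,\al}$ is locally solvable
if and only if $|\Re\al|\le1$.}
\end{example}

\begin{example}\label{4D}
{\rm Let $L_S=X_1^2+Y_1^2+i(X_2^2+Y_2^2)$. Here $S_r\ne0$, but $N_r=0$.
Both signs are critical, and $e(k)=(2k_1+1)+i(2k_2+1)$. So $L_{S,1+i}$ is
not locally solvable. This explains the correction in Remark
\ref{2D}(a).}
\end{example}

\section{The Schr\"odinger representation and two criteria}
\label{criteria}

We refer to \cite{F} for the standard facts used here. Let $\pi$ be the
Schr\"odinger representation on $L^2(\RR^n)$ with $d\pi(U)=i$. For
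$\mu>0$ put $\pi_\mu:=\pi\circ\delta_{\sqrt\mu}$, where
$\delta_r(v,u):=(rv,r^2u)$. On $\S=\S(\RR^n)$ we consider the operators
$$
\rho(w):=-i\,d\pi(X_w),\qquad H=H_S:=-d\pi(L_S),\qquad P:=H-\al.
$$
Then $\rho(w)^*=\rho(\overline w)$, and
\begin{equation}\label{5a}
[\rho(v),\rho(w)]=-i\sigma(v,w),\qquad[H_S,\rho(w)]=2i\rho(Sw).
\end{equation}
The transpose of $L$ is $\tL=L_S-i\al U$, so $d\pi_\mu(\tL)=-\mu P$. From
$\Re A\ge0$ we get $\Re(Hf,f)\ge0$, hence
\begin{equation}\label{5b}
|\Re z|\,\|f\|\le\|(H-z)f\|,\qquad\text{if }\Re z<0.
\end{equation}
Put $\|f\|_k:=\|\Lambda^{k/2}f\|$, where $\Lambda:=|x|^2-\Delta$. This
norm is equivalent to the sum of all $\|x^\beta\de^\gamma f\|$ with
$|\beta|+|\gamma|\le k$. A real symplectic change of basis is implemented
by a metaplectic operator, which is unitary and preserves these norms up
to equivalence.

On the group, let $\|\cdot\|_{(s)}$ be the Euclidean Sobolev norm, let
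$\Omega_0:=\{|v|<1,\,|u|<1\}$, and let $\Pi_\pm$ be the projections onto
positive and negative frequencies in $u$. We say that $(E_\pm)$ holds if,
for some $M$, $s$ and $C$,
\begin{equation}\tag{$E_\pm$}
\|U^M\Pi_\pm\vp\|\le C\|\tL\vp\|_{(s)}\qquad
\forall\vp\in C_0^\infty(\Omega_0).
\end{equation}
Replacing $\vp$ by $U^j\vp$, we may increase $M$. So $(E_+)$ and $(E_-)$,
together with Poincar\'e's inequality, give
$\|\vp\|\le C\|U^M\vp\|\le C'\|\tL\vp\|_{(s)}$. By the Hahn--Banach
theorem and homogeneity, {\it $(E_+)$ and $(E_-)$ imply solvability in the
form stated at the end of Theorem \ref{2A}.}

Let $\iota(x,y):=(x,-y)$. The automorphism $(v,u)\mapsto(\iota v,-u)$
interchanges $\Pi_+$ and $\Pi_-$, and it effects the substitution
\begin{equation}\label{5c}
(S,\al)\longmapsto(-\iota S\iota,-\al).
\end{equation}
This preserves dissipativity, each of the three cases of Theorem \ref{2A},
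and the numbers $\nu$ and $e(k)$. It replaces $V^\pm$ by $\iota V^\mp$. It
will therefore suffice to study the sign $+$.

We call a real map $T\in{\mathfrak{sp}}(V,\sigma)$ {\it defective} if it
has a Jordan block of size at least two with eigenvalue in $i\RR$. An
example is any $T\ne0$ with $T^2=0$. The following lemma rests on a
positive commutator, in the spirit of Mourre \cite{Mo}.

\begin{lemma}\label{5A}
Let $T$ be defective, $\beta\in\CC$ and $\R_\beta:=L_T-i\beta U$. For
every $s\in\NN$ there is a $C$ such that
$$
\|U\psi\|_{(s)}\le C\|\R_\beta\psi\|_{(s+2)}
$$
for all $\psi\in H^\infty(\RR^{2n+1})$ supported in the slab $|v|\le1$.
\end{lemma}

\pf On the slab, Sobolev norms may be computed with left-invariant or with
right-invariant vector fields. The latter commute with $\R_\beta$, so we
may assume $s=0$. The operators $L_T$ and $iU$ are symmetric and commute,
whence $|\Im\beta|\,\|U\psi\|\le\|\R_\beta\psi\|$. It remains to treat
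real $\beta$, for which $\R_\beta$ is symmetric.

Choose $\la\in\RR$ and $w_0\ne0$, $w_1$ in $V^\CC$ with $Tw_0=i\la w_0$
and $Tw_1=i\la w_1+w_0$. Then
$\sigma(w_0,\overline{w_0})=-\sigma(w_1,(T+i\la)\overline{w_0})=0$. So
$X_{\Re w_0}$ and $X_{\Im w_0}$ commute, and Poincar\'e's inequality on
the slab gives
$$
\|X_{w_0}U\psi\|^2=\|X_{\Re w_0}U\psi\|^2+\|X_{\Im w_0}U\psi\|^2
\ge c\|U\psi\|^2.
$$
For $D:=X_{\overline{w_0}}X_{w_1}$ we have
$[\R_\beta,D]=-2UX_{\overline{w_0}}X_{w_0}$ by \eqref{2a}. Therefore
$$
2\|X_{w_0}U\psi\|^2=([\R_\beta,D]\psi,U\psi)
\le\big(\|D\R_\beta\psi\|+\|D^*\R_\beta\psi\|\big)\|U\psi\|,
$$
and the lemma follows.
\qed

The idea of allowing an auxiliary solvable operator in the next criterion
comes from \cite[Lemma 7.4]{MRcone} and \cite[Section 6]{M}.

\begin{proposition}\label{5B}
Let $p\ne0$ be a polynomial, and suppose that $p$ is constant or that $T$
is defective. If
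\begin{equation}\label{5d}
\|p(H_T)f\|\le C\|Pf\|_N\qquad\forall f\in\S
\end{equation}
for some $C$ and $N$, then $(E_+)$ holds.
\end{proposition}

\pf We may assume $p(t)=\prod_{j=1}^m(t-\beta_j)$, with $m\ge0$. For
$\R:=\R_{\beta_1}\cdots\R_{\beta_m}$ we have
$d\pi_\mu(\R)=(-\mu)^mp(H_T)$. Write $V_I$ for a product of $|I|$ of the
fields $V_j$. Then \eqref{5d} yields
$$
\|d\pi_\mu(U^{N+1}\R)f\|\le C\sum_{|I|\le N}\mu^{N+m-|I|/2}
\|d\pi_\mu(V_I\,\tL)f\|,
$$
and the powers of $\mu$ are at most $1+\mu^{N+m}$. Let
$\hat\vp(\mu):=\int\vp(g)\pi_\mu(g)^*\,dg$. For left-invariant $D$ we have
$\widehat{D\vp}(\mu)=d\pi_\mu(D)\hat\vp(\mu)$, and
$\|\Pi_+\vp\|^2=c\int_0^\infty\|\hat\vp(\mu)\|_{HS}^2\,\mu^n\,d\mu$.
Applying the inequality above to the columns of $\hat\vp(\mu)$, we obtain
for some $s$
$$
\|\R U^{N+1}\Pi_+\vp\|_{(l)}\le C_l\|\tL\vp\|_{(s+l)},\qquad
\vp\in C_0^\infty(\Omega_0),
$$
first for $l=0$, and then for all $l$ by taking right-invariant
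derivatives. The function $\psi:=U^{N+1}\Pi_+\vp$ lies in $H^\infty$ and
is supported in the slab. So $m$ applications of Lemma \ref{5A} give
$\|U^m\psi\|\le C\|\R\psi\|_{(2m)}$, which proves $(E_+)$.
\qed

Our criterion for non-solvability is a variant of those of Corwin and
Rothschild \cite{CR} and M\"uller \cite{M0}.

\begin{proposition}\label{5C}
Suppose that there are $f_j\in\S$ and $\tau_j\to\infty$ such that, for
every $k\in\NN$,
\begin{equation}\label{5e}
\|f_j\|=1,\qquad\|f_j\|_k=O(\tau_j^k),\qquad\|Pf_j\|=O(\tau_j^{-k}).
\end{equation}
Then $L$ is not locally solvable.
\end{proposition}

\pf If $L$ is locally solvable, then by \cite[Lemma 6.1.2]{H2} there are a
neighborhood $\Omega$ of $0$ and constants $C,s$ with
\begin{equation}\label{5f}
\Big|\int\psi\vp\Big|\le C\|\psi\|_{C^s}\|\tL\vp\|_{C^s}\qquad
\forall\psi,\vp\in C_0^\infty(\Omega).
\end{equation}
We omit the index $j$. Fix $\chi\in C_0^\infty(1,2)$ with integral $1$,
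let $m(v):=(\pi(v,0)f,f)$, and put
$$
\Phi(v,u):=\int\chi(\mu)(\pi_\mu(v,u)f,f)\,d\mu
=\int\chi(\mu)e^{i\mu u}m(\sqrt\mu\,v)\,d\mu.
$$
Differentiating a matrix coefficient in $v$, or multiplying it by a
coordinate of $v$, gives a sum of matrix coefficients in which one
operator $\rho(w)$ has been applied to one of the two vectors. Hence
$|v^\beta\de^\gamma m|\le C\tau^{|\beta|+|\gamma|}$, and integration by
parts in $\mu$ yields
\begin{equation}\label{5g}
|\de^\gamma\Phi(g)|\le C_{\gamma,k}\,\tau^{|\gamma|+2k}(1+|g|)^{-k}.
\end{equation}
Next, $\tL\Phi(g)=-\int\mu\chi(\mu)(\pi_\mu(g)Pf,f)\,d\mu$, and
$\|Pf\|_k^2\le\|Pf\|\,\|Pf\|_{2k}=O(\tau^{-\infty})$. So every derivative
of $\tL\Phi$ is $O(\tau^{-\infty})$, uniformly on $\HH_n$.

Choose $\eta\in C_0^\infty(\Omega)$ with $\eta=1$ near $0$, and let
$\vp:=\eta\cdot(\Phi\circ\delta_{\tau^3})$. On the support of $d\eta$ we
have $|\delta_{\tau^3}g|\ge c\tau^3$. By \eqref{5g} and the homogeneity of
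$\tL$, we conclude that $\|\tL\vp\|_{C^s}=O(\tau^{-\infty})$. On the other
hand, $\vp(0)=1$ and $|\nabla\vp|\le C\tau^7$. If $\psi$ is a standard
mollifier of radius $\tau^{-8}$, then $\int\psi\vp\to1$, while
$\|\psi\|_{C^s}$ is bounded by a power of $\tau$. This contradicts
\eqref{5f}.
\qed

\section{Reduction to a dissipative Hamiltonian with real spectrum}
\label{reduction}

In place of the integrations by parts of \cite{BG} and \cite{M}, we use
the $\rho(w)$, $w\in V^+$, as lowering operators. This device is classical
in the spectral theory of quadratic operators (compare \cite{Sj}).

Let $\A$ be the algebra generated by the $\rho(w)$; all algebras are
understood to contain the identity. For $b\in\A$ and $\theta\in\CC$,
\begin{equation}\label{6a}
(H-\al-\theta)b=bP+(\ad H-\theta)b.
\end{equation}
By \eqref{5a}, the derivation $\ad H$ has the eigenvalues $2i\om_j$ on
$\rho(V^+)$, and purely imaginary eigenvalues on $\rho(W^\CC)$. If
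$n_1>0$, we put $\nu_{\min}:=\min_{j\le n_1}\Im\om_j$.

\begin{proposition}\label{6A}
If the sign $+$ is not critical, then $(E_+)$ holds for every $\al$.
\end{proposition}

\pf The products of $2m$ factors from $\rho(V^+)$ span a
finite-dimensional $\ad H$-invariant space. All eigenvalues $\theta$ of
$\ad H$ on it satisfy $\Re\theta\le-4m\nu_{\min}$. Choose $m$ so large
that $\Re(\al+\theta)<0$ for all of them. By \eqref{5b}, \eqref{6a} and
induction along Jordan chains, $\|bf\|\le C\|Pf\|_{2m}$ for every $b$ in
this space. Take $b=\rho(w)^{2m}$, with $0\ne w\in V^+\cap V$. Since
$\rho(w)^2=H_T$ for a real $T\ne0$ with $T^2=0$, Proposition \ref{5B}
applies.
\qed

{\it For the rest of this section, let the sign $+$ be critical.} Choose a
$\kappa$-orthonormal basis $v_1,\dots,v_{n_1}$ of $V^+$, and put
$Z_j:=\rho(v_j)$. Then $[Z_j,Z_k]=0$ and $[Z_j,Z_k^*]=\delta_{jk}$, and
the $Z_j,Z_j^*$ commute with $\rho(F)$. We may therefore assume that, on
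$$
L^2(\RR^n)=L^2(\RR^{n_1})\otimes L^2(\RR^{n-n_1}),
$$
the $Z_j=(x_j+\de_{x_j})/\sqrt2$ act on the first factor, and $\rho(F)$
acts on the second. Let $\Psi_0\in\S(\RR^{n_1})$ be the normalized
Gaussian annihilated by all $Z_j$. Extend $S'$ by zero on $E$, and put
$$
H':=H_{S'},\qquad e_0:=-i\sum_{j=1}^{n_1}\om_j,\qquad\text{so that }
\Re e_0=\nu.
$$

\begin{lemma}\label{6B}
There are vectors $w_k\in V^+\oplus W^\CC$ and a matrix $(m_{jk})$ with
eigenvalues $-2i\om_1,\dots,-2i\om_{n_1}$ such that
\begin{equation}\label{6b}
H=H'+e_0+\sum_{j,k}m_{jk}Z_j^*Z_k+\sum_k\rho(w_k)Z_k.
\end{equation}
Moreover, $H-H'$ commutes with $\rho(K^0)$.
\end{lemma}

\pf The last claim follows from \eqref{5a} and Proposition \ref{3C}(a).
Write $H$ as a symmetrized quadratic expression in the $Z_j$, the $Z_j^*$
and $\rho(F)$. By \eqref{5a}, the part involving only $\rho(F)$ is $H'$.
Since $[H,Z_j]=2i\rho(Sv_j)$ lies in $\rho(V^+)$, there are no terms
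$Z_j^*Z_k^*$ or $Z_j^*\rho(w)$ with $w\in F^\CC$. The same identity shows
that the coefficients of $\frac12(Z_j^*Z_k+Z_kZ_j^*)$ satisfy
$\sum_km_{jk}v_k=-2iSv_j$. Moving $Z_k$ to the right produces the constant
$\frac12\tr(m_{jk})=e_0$. This gives \eqref{6b} with
$w_k\in V^+\oplus F^\CC$. Commuting \eqref{6b} with $\rho(K^0)$, we find
$w_k\bot K^0$. So $\pr(w_k)\in W^\CC$, by Proposition \ref{3C}(a).
\qed

Let $\B$ be the commutative algebra generated by $\rho(V^+\oplus W^\CC)$.
It is $\ad H$-invariant. Define
$$
\Z:=\{\al-e_0+\theta:\ \theta\text{ is an eigenvalue of }\ad H
\text{ on }\B\}.
$$
Every $\zeta\in\Z$ has the form
\begin{equation}\label{6c}
\zeta=\al+i\sum_{j=1}^{n_1}(2k_j+1)\om_j+i\gamma,\qquad
k_j\in\NN,\ \gamma\in\RR,
\end{equation}
where $\gamma=0$ if $W=0$. In particular, $\Re\zeta\le\Re\al-\nu$.

\begin{theorem}\label{6C}
Let $R$ belong to the algebra generated by $\rho(K^0)$ and commute with
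$H'$. Let $\Sigma$ be either the set of all non-zero polynomials or the
set of all non-zero constants. Suppose that for every $\zeta\in\Z$ there
are $p_\zeta\in\Sigma$ and a polynomial $q_\zeta$ with
\begin{equation}\label{6d}
\|p_\zeta(R)f\|\le\|q_\zeta(R)(H'-\zeta)f\|\qquad\forall f\in\S.
\end{equation}
Then there are $p\in\Sigma$, $C$ and $N$ such that
$\|p(R)f\|\le C\|Pf\|_N$ for all $f\in\S$.
\end{theorem}

\pf The operator $R$ commutes with $H'$, $H$, $Z_j$ and $Z_j^*$. Let $\J$
be the set of all $b\in\A$ for which there is a $p\in\Sigma$ with the
following property: for every polynomial $q$ there are $C$ and $N$ such
that
$$
\|q(R)p(R)bf\|\le C\|Pf\|_N\qquad\forall f\in\S.
$$
It suffices to show that $1\in\J$. Since $\Sigma$ is closed under
products, $\J$ is a linear space, and it contains $\A P$. Moreover:
\be
\item[(1)] if $b\in\J$ and $Z_jb\in\J$, then $Z_j^*b\in\J$, because
$\|Z_j^*g\|^2=\|Z_jg\|^2+\|g\|^2$;
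\item[(2)] if $(H-z)b\in\J$ and $\Re z<0$, then $b\in\J$, by \eqref{5b};
\item[(3)] if $(H'-\zeta)b\in\J$ and $\zeta\in\Z$, then $b\in\J$, by
\eqref{6d} (replace $p$ by $p_\zeta p$).
\ee
Let $\B_m$ be the ideal of $\B$ generated by the products of $m$ factors
$Z_j$, so that $\B_0=\B$. It is $\ad H$-invariant and is spanned by
generalized eigenvectors of $\ad H$. We prove $\B_m\subset\J$ by
descending induction on $m$. If $n_1=0$, then $\B_1=0$. Otherwise the
eigenvalues $\theta$ on $\B_m$ satisfy $\Re\theta\le-2m\nu_{\min}$. For
large $m$ the claim then follows from \eqref{6a} and (2), by induction
along Jordan chains.

Assume that $\B_{m+1}\subset\J$, and let $b\in\B_m$ be a generalized
eigenvector with eigenvalue $\theta$. By induction along its Jordan chain
we may assume $(\ad H-\theta)b\in\J$. Then $(H-\al-\theta)b\in\J$ by
\eqref{6a}. The elements $Z_kb$, $Z_jZ_kb$ and $\rho(w_k)Z_kb$ lie in
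$\B_{m+1}$. So (1) and \eqref{6b} give $(H-H'-e_0)b\in\J$. Subtracting, we
find $(H'-\zeta)b\in\J$ for $\zeta=\al-e_0+\theta\in\Z$. By (3),
$b\in\J$.
\qed

\section{The case of Hamiltonians with real spectrum}\label{real}

We now study $H'$, assuming that the sign $+$ is critical and that
$d:=\dim W>0$. Since $W$ is isotropic, we can choose coordinates $(y,z)$
on $\RR^{n-n_1}$, with $y\in W^*\simeq\RR^d$, in which $\rho(w)$ is
multiplication by $\langle y,w\rangle$ for all $w\in W$.

Write $H'=H_1+iH_2$, where the operators $H_j:=H_{S_j'}$ are symmetric.
Since $Q_1\ge0$, we have $H_1=\sum_l\rho(w_l)^2$, with real vectors $w_l$
spanning $S_1'(F)\subset W$. Thus
$$
H'=r(y)+iH_2,\qquad r(y):=\sum_l\langle y,w_l\rangle^2.
$$
Let $B$ be the transpose of $-2S_2|_W$. Its spectrum is purely imaginary.
Put $\Theta:=(By)\cdot\nabla_y$. By \eqref{5a}, $iH_2-\Theta$ commutes
with the coordinates of $y$, so that
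\begin{equation}\label{7a}
iH_2-\Theta\ \text{ involves no derivatives in }y.
\end{equation}
The metaplectic group $\U_t:=e^{itH_2}$ satisfies
$\U_t\rho(w)\U_{-t}=\rho(e^{-2tS_2'}w)$. For multiplication operators
$\phi(y)$, and in view of Proposition \ref{3C}(c), this gives
\begin{equation}\label{7b}
\U_t\,\phi(y)\,\U_{-t}=\phi(e^{tB}y),\qquad
\|\U_tf\|_k\le C_k(1+|t|)^{2nk}\|f\|_k.
\end{equation}
As in \cite{HP}, we integrate the real part along the flow:
$$
G_t(y):=\int_0^tr(e^{sB}y)\,ds.
$$
For $t>0$ this form is positive definite. Indeed, if $G_t(y)=0$, then $y$
annihilates all $(S_2')^jw_l$, and these vectors span $W$ by Proposition
\ref{3C}(b).

\begin{proposition}\label{7A}
In each of the following cases there is a real quadratic form
$R=R(y)\ne0$, independent of $\zeta$ and commuting with $H'$, for which
\eqref{6d} holds with polynomials $p_\zeta,q_\zeta$ of degree one:
\be
\item[(a)] $B$ is arbitrary and $\Re\zeta\le0$;
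\item[(b)] $B$ is semisimple and $\zeta\in\CC$ is arbitrary.
\ee
\end{proposition}

\pf By \eqref{7a}, $R$ commutes with $H'$ as soon as $\Theta R=0$. Put
$a:=\Re\zeta$. Let $\phi(y)$ be real and smooth, with polynomially bounded
derivatives. Since $[iH_2,\phi]=\Theta\phi$, we have
\begin{equation}\label{7c}
2\,\Re((H'-\zeta)f,\phi f)=((\D\phi)f,f),\qquad
\D\phi:=2(r-a)\phi-\Theta\phi.
\end{equation}
The operator $\D$ commutes with multiplication by $\Theta$-invariant
functions. From $\Theta G_t=\de_tG_t-r$ we get
$\D e^{2at-2G_t}=-\de_te^{2at-2G_t}$. So the bounded function
$\phi_1:=\int_0^1e^{2at-2G_t}dt$ satisfies
$$
\D\phi_1=1-e^{2a-2G_1}.
$$

(a) Let $R:=|\langle y,w\rangle|^2$, where $w\in W^\CC$ is an eigenvector
of $S_2$. Then $\Theta R=0$, and $2G_1\ge cR$ for some $c>0$. For
$\phi:=R(1+R)\phi_1$ we obtain
$\D\phi\ge R(1+R)(1-e^{-cR})\ge c'R^2$. Now \eqref{7c} and the
Cauchy--Schwarz inequality give
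$$
\|Rf\|\le C\|(1+R)(H'-\zeta)f\|.
$$

(b) Here the group $e^{tB}$ is bounded. Let $R$ be the mean value of
$r\circ e^{tB}$ over $t\in\RR$. It is also the mean value of
$G_1\circ e^{tB}$, hence positive definite. As $\Theta$ acts semisimply on
quadratic forms, we have $\Theta R=0$ and $r=R+\Theta g$ for a real
quadratic form $g$. Choose $\beta>0$ so large that
$\phi_2:=e^{2g-\beta R}$ is bounded. Then $\D\phi_2=2(R-a)\phi_2$. For
$\phi:=(R-a)^2\phi_1+C_0(R-a)\phi_2$ we get
$$
\D\phi=(R-a)^2\big(1-e^{2a-2G_1}+2C_0\phi_2\big)\ge\tfrac12(R-a)^2
$$
if $C_0$ is large, because $e^{2a-2G_1}\le\frac12$ outside a compact set.
Since $|\phi|\le C|R-a|(1+R)$, \eqref{7c} gives
$$
\|(R-a)f\|\le C\|(1+R)(H'-\zeta)f\|.
$$
\qed

In the remaining case, the averaged damping $r-\Re\zeta$ changes sign
along slowly drifting orbits of $e^{tB}$. Such sign changes are a
well-known source of quasimodes and of non-solvability (compare \cite{K},
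\cite{DSZ}, \cite{D}). We shall integrate a wave packet over time, a
method also used, for instance, in \cite{A}.

\begin{proposition}\label{7B}
Suppose that $B$ is not semisimple and that $a:=\Re\zeta>0$. Then there
are $f_j\in\S(\RR^{n-n_1})$ and $\tau_j\to\infty$ which satisfy
\eqref{5e} with $H'-\zeta$ in place of $P$.
\end{proposition}

\pf {\it The orbit.} Let $B=B_s+B_n$ be the Jordan decomposition. The
group $e^{tB_s}$ is bounded, $\|e^{tB}\|\le C(1+|t|)^{d-1}$, and
$\det e^{tB}=1$. Choose $y_1$ such that $y_0:=B_ny_1\ne0$ and $B_ny_0=0$.
Then $e^{tB}y_1=e^{tB_s}(y_1+ty_0)$. This orbit grows linearly, so it is
neither stationary nor periodic. Consequently,
\begin{equation}\label{7d}
|e^{tB}y_1-y_1|\ge c|t|\qquad\forall t\in\RR.
\end{equation}
The trigonometric polynomial $m(t):=r(e^{tB}y_0)$ has positive mean value,
since $\int_t^{t+1}m=G_1(e^{tB_s}y_0)\ge c$. After rescaling $y_1$, we may
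assume that this mean value is $a$.

Let $h>0$ be small and $0\le t\le2/h$. Then
$r(e^{tB}hy_1)=h^2t^2m(t)+O(h)$. As $m-a$ has a bounded primitive, it
follows that $G_t(hy_1)=ah^2t^3/3+O(1)$. Put $\ell:=2d+1$, and let $\O$ be
the ball of radius $h^\ell$ about $hy_1$. For $y\in\O$ and $|t|\le2/h$,
the point $e^{tB}y$ stays in a fixed bounded set, and
\begin{equation}\label{7e}
|e^{tB}(y-hy_1)|\le Ch^{\ell-d+1},\qquad
|G_t(y)-G_t(hy_1)|\le Ch^{\ell-d}.
\end{equation}
Hence, for $y\in\O$ and $0\le t\le2/h$,
\begin{equation}\label{7f}
at-G_t(y)=\frac ah\Big(ht-\frac{(ht)^3}3\Big)+O(1).
\end{equation}
The main term attains its maximum $2a/(3h)$ at $t_0:=1/h$, and it is
negative at $t=2/h$.

\medskip\noi{\it Upper bounds.} Fix a smooth $\psi\ge0$ with compact
support in the unit ball of $\RR^d$, and a Schwartz function $\chi(z)$,
both of norm one. Put
$$
g_0(y,z):=h^{-\ell d/2}\psi\big(h^{-\ell}(y-hy_1)\big)\chi(z),\qquad
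g_t:=\U_{-t}\,e^{t\zeta-G_t}g_0,\qquad f:=\int_0^{2/h}g_t\,dt.
$$
By \eqref{7b}, $\de_tg_t=-(H'-\zeta)g_t$. Thus
$(H'-\zeta)f=g_0-g_{2/h}$. On $\O$, the derivatives of $G_t$ are
$O(h^{-\ell})$. So \eqref{7b} and \eqref{7f} imply
\begin{equation}\label{7g}
\|(H'-\zeta)f\|\le C,\qquad
\|f\|_k\le C_kh^{-1-(\ell+2n)k}e^{2a/(3h)}.
\end{equation}

\medskip\noi{\it A lower bound.} We have
$$
(f,\U_{-t_0}g_0)=\int_{-t_0}^{t_0}
\big(e^{(t_0+s)\zeta-G_{t_0+s}}g_0,\ \U_sg_0\big)\,ds.
$$
By \eqref{7b}, the integrand vanishes unless $y\in\O$ and $e^{sB}y\in\O$
for some $y$. By \eqref{7d} and \eqref{7e}, this forces
$|s|\le Ch^{\ell-d}$. For such $s$ and for $y\in\O$,
$$
e^{(t_0+s)\zeta-G_{t_0+s}(y)}=\Gamma\,(1+O(h^{\ell-d})),\qquad
\Gamma:=e^{t_0\zeta-G_{t_0}(hy_1)},
$$
and $|\Gamma|\ge ce^{2a/(3h)}$. Put $g^s(y,z):=g_0(e^{sB}y,z)$. By
\eqref{7a}, the function $\de_s(\U_{-s}g^s)=\U_{-s}(\Theta-iH_2)g^s$ has
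norm $O(1)$ for $|s|\le1$. Hence $\|\U_sg_0-g^s\|\le C|s|$, and we obtain
$$
\Gamma^{-1}(f,\U_{-t_0}g_0)
=\int_{|s|\le Ch^{\ell-d}}(g_0,g^s)\,ds+O(h^{2\ell-2d}).
$$
Here $(g_0,g^s)\ge0$ for all $s$. Moreover $(g_0,g^s)\ge\frac12$ for
$|s|\le ch^\ell$, because $\|\Theta g_0\|\le Ch^{-\ell}$. Since
$2\ell-2d=\ell+1$, we conclude that
$$
\|f\|\ge ch^\ell e^{2a/(3h)}
$$
for small $h$. By \eqref{7g}, the functions $f/\|f\|$ have the required
properties as $h\to0$, with $\tau:=h^{-(2\ell+2n+1)}$.
\qed

\noi{\bf Proof of Theorem \ref{2A}.} By Section \ref{criteria} and the
symmetry \eqref{5c}, it suffices to show the following: $(E_+)$ holds if
the condition which the theorem imposes for $\ve=+$ is satisfied, and $L$
is not locally solvable if it is violated. If $+$ is not critical, no
condition is imposed and Proposition \ref{6A} applies. So let $+$ be
critical.

\medskip\noi{\it Case 1: $W\ne0$.} By Lemma \ref{3B}, we are in case (ii)
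if $B$ is semisimple, and in case (iii) otherwise. If $B$ is semisimple,
or if $\Re\al\le\nu$, then Proposition \ref{7A} gives \eqref{6d} for all
$\zeta\in\Z$. Here $R=H_T$ for a real $T\ne0$ whose range lies in the
isotropic space $W$, so that $T^2=0$. Theorem \ref{6C} and Proposition
\ref{5B} now give $(E_+)$.

If $B$ is not semisimple and $\Re\al>\nu$, apply Proposition \ref{7B} with
$\zeta=\al-e_0$. By \eqref{6b},
$P(\Psi_0\otimes f_j)=\Psi_0\otimes(H'-\zeta)f_j$. So $L$ is not locally
solvable, by Proposition \ref{5C}.

\medskip\noi{\it Case 2: $W=0$ and $N_r\ne0$.} We are in case (ii). By
Proposition \ref{3C}, $F=K^0$ and $S'=iT$, where $T$ is real and
defective. For $R:=H_T$, the estimate \eqref{6d} holds trivially with
$p_\zeta(t)=it-\zeta$ and $q_\zeta=1$. Again $(E_+)$ follows from Theorem
\ref{6C} and Proposition \ref{5B}.

\medskip\noi{\it Case 3: $N_r=0$.} Now $W=0$, $F=K^0$ and $S'=S_r$. Write
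$k=(k',k'')\in\NN^{n_1}\times\NN^{n-n_1}$, and accordingly
$e(k)=e'(k')+e''(k'')$. By \eqref{2b}, we may assume that the Hermite
functions $h_{k''}$ are eigenfunctions of $H'$, with eigenvalues
$e''(k'')$. Let $R$ be the Hermite operator on $\RR^{n-n_1}$. By
\eqref{6c}, every $\zeta\in\Z$ equals $\al-e'(k')$ for some $k'$, and then
$H'-\zeta$ has the eigenvalues $e(k',k'')-\al$. If \eqref{2c} holds for
$\ve=+$, we get \eqref{6d} with $p_\zeta=1$ and
$q_\zeta(t)=C_\zeta(1+t)^M$. Theorem \ref{6C}, with $\Sigma$ the set of
non-zero constants, and Proposition \ref{5B} give $(E_+)$.

Suppose finally that \eqref{2c} fails for $\ve=+$. Then for each $j\ge1$
there is a $k^j\in\NN^n$ with
$$
|\al-e(k^j)|\le\tau_j^{-j},\qquad\tau_j:=j(1+|k^j|).
$$
Taking real parts, we see that $(k^j)'$ is bounded. After passing to a
subsequence, it equals a fixed $k'$. Since $W=0$, the operator $H-H'$ acts
on $L^2(\RR^{n_1})$ only. Identify $q(Z^*)\Psi_0$ with the polynomial $q$.
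The first sum in \eqref{6b} then acts as a linear vector field whose
matrix has the eigenvalues $-2i\om_1,\dots,-2i\om_{n_1}$, and the second
sum lowers the degree by two. Hence $e'(k')$ is an eigenvalue of $H-H'$ on
the polynomials of degree at most $|k'|$. Let $\Psi\in\S(\RR^{n_1})$ be a
corresponding eigenfunction of norm one. The functions
$f_j:=\Psi\otimes h_{(k^j)''}$ satisfy $Pf_j=(e(k^j)-\al)f_j$, and thus
\eqref{5e}. So $L$ is not locally solvable.
\qed

\section{Tempered fundamental solutions}\label{tempered}

We need two results of H\"ormander \cite[Section 4]{H3} on the contraction
semigroup $e^{-tH}$ (see also \cite[Theorem 5.5]{M}). First, for $f\in\S$
the map $t\mapsto e^{-tH}f$ is smooth from $[0,\infty)$ to $\S$. Second,
if $\det\cos tS\ne0$, then the Weyl symbol of $e^{-tH}$ is
$(\det\cos tS)^{-1/2}e^{-q_t}$, where $q_t$ is a quadratic form with
$\Re q_t\ge0$. In \cite{M}, hypothesis (R) serves to deal with the zeros
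of $\det\cos tS$. We step over them by means of the semigroup property.

\medskip\noi{\bf Proof of Theorem \ref{2C}.} Let $\la_1,\dots,\la_{n_2}$
be the positive eigenvalues of $S$, so that
$$
|\det\cos tS|^{1/2}=\prod_{l\le n_2}|\cos t\la_l|
\prod_{j\le n_1}|\cos t\om_j|.
$$
There is a $c>0$ such that every interval of length one contains a point
$t'$ with $|\cos t'\la_l|\ge c$ for all $l$. Also
$|\cos t\om_j|\ge\sinh(t\,\Im\om_j)$. For $t\ge2$, choose such a point
$t'\in[t-1,t]$ and write $e^{-tH}=e^{-t'H}e^{-(t-t')H}$. The Weyl symbol
of the first factor is bounded by $Ce^{-\nu t}$. By the Banach--Steinhaus
theorem, the operators $e^{-sH}$, $0\le s\le1$, are equicontinuous on
$\S$. Hence, for some $N$,
$$
|(e^{-tH}f,g)|\le Ce^{-\nu t}\|f\|_N\|g\|_N,\qquad t\ge0,\quad f,g\in\S.
$$
As $\Re\al<\nu$, we get $(f,g)=\int_0^\infty e^{\al t}(e^{-tH}Pf,g)\,dt$,
and so $|(f,g)|\le C\|Pf\|_N\|g\|_N$.

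Let $\vp\in\S(\HH_n)$ and $\psi:=\tL\vp$. Apply the last inequality with
$g$ a Hermite function and $f=\hat\vp(\mu)g$, and sum over all $g$. For
sufficiently large $l$ this gives
$$
|\tr\hat\vp(\mu)|\le C\mu^{-1}\|\Lambda^l\hat\psi(\mu)\Lambda^l\|_{op}.
$$
Now $\mu^{2l}\Lambda^l\hat\psi(\mu)\Lambda^l$ is the Fourier transform of
the function obtained from $\psi$ by applying the $l$-th powers of the
left- and the right-invariant sub-Laplacian. Thus the inversion formula
$\Pi_+\vp(0)=c\int_0^\infty\tr\hat\vp(\mu)\,\mu^n\,d\mu$ shows that, for
$M>2l$, the number $|U^M\Pi_+\vp(0)|$ is bounded by a Schwartz norm of
$\tL\vp$. By \eqref{5c} the same holds for $\Pi_-$, since $-\Re\al<\nu$.
The Hahn--Banach theorem yields $U^M\delta_0\in L\,\S'(\HH_n)$ for some
$M$, where $\delta_0$ is the Dirac measure.

It remains to show that $UG\in L\,\S'$ implies $G\in L\,\S'$, for
$G\in\S'$. Let $LF_0=UG$, and choose $F_1\in\S'$ with $UF_1=F_0$. Then
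$G-LF_1$ is independent of $u$. On distributions independent of $u$, the
operator $L$ acts as $\sum a_{jk}\de_{v_j}\de_{v_k}$, and $A\ne0$ because
$\nu>0$. Every non-zero operator with constant coefficients maps $\S'(V)$
onto itself \cite{H1}. So $G-LF_1=LF_2$ for some $F_2\in\S'$.
\qed

\begin{thebibliography}{99}

\bibitem{A} V.~Arnaiz, Construction of quasimodes for non-selfadjoint
operators via propagation of Hagedorn wave-packets, arXiv:2010.14967.

\bibitem{BG} R.~Beals and P.~C.~Greiner, {\it Calculus on Heisenberg
manifolds}, Ann. of Math. Studies 119, Princeton, 1988.

\bibitem{CR} L.~Corwin and L.~P.~Rothschild, Necessary conditions for
local solvability of homogeneous left invariant differential operators on
nilpotent Lie groups, {\it Acta Math.} 147 (1981), 265--288.

\bibitem{DPR} F.~De~Mari, M.~M.~Peloso and F.~Ricci, Analysis of second
order differential operators with complex coefficients on the Heisenberg
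group, {\it J. Reine Angew. Math.} 464 (1995), 67--96.

\bibitem{D} N.~Dencker, Operators of subprincipal type, {\it Anal. PDE} 10
(2017), 323--350.

\bibitem{DSZ} N.~Dencker, J.~Sj\"ostrand and M.~Zworski, Pseudospectra of
semiclassical (pseudo-)differential operators, {\it Comm. Pure Appl.
Math.} 57 (2004), 384--415.

\bibitem{F} G.~B.~Folland, {\it Harmonic analysis in phase space}, Ann. of
Math. Studies 122, Princeton, 1989.

\bibitem{HP} M.~Hitrik and K.~Pravda-Starov, Spectra and semigroup
smoothing for non-elliptic quadratic operators, {\it Math. Ann.} 344
(2009), 801--846.

\bibitem{H1} L.~H\"ormander, On the division of distributions by
polynomials, {\it Ark. Mat.} 3 (1958), 555--568.

\bibitem{H2} L.~H\"ormander, {\it Linear partial differential operators},
Springer, 1963.

\bibitem{H3} L.~H\"ormander, Symplectic classification of quadratic forms,
and general Mehler formulas, {\it Math. Z.} 219 (1995), 413--449.

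\bibitem{K} Y.~Kannai, An unsolvable hypoelliptic differential operator,
{\it Israel J. Math.} 9 (1971), 306--315.

\bibitem{Mo} E.~Mourre, Absence of singular continuous spectrum for
certain self-adjoint operators, {\it Comm. Math. Phys.} 78 (1981),
391--408.

\bibitem{M0} D.~M\"uller, A new criterion for local non-solvability of
homogeneous left invariant differential operators on nilpotent Lie groups,
{\it J. Reine Angew. Math.} 416 (1991).

\bibitem{M} D.~M\"uller, Solvability of dissipative second order
left-invariant differential operators on the Heisenberg group,
arXiv:math/0307002.

\bibitem{M1} D.~M\"uller, Local solvability of linear differential
operators with double characteristics I: Necessary conditions,
arXiv:math/0602378.

\bibitem{M2} D.~M\"uller, Local solvability of linear differential
operators with double characteristics II, {\it J. Reine Angew. Math.} 607
(2007).

\bibitem{MPR1} D.~M\"uller, M.~M.~Peloso and F.~Ricci, On the solvability
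of homogeneous left-invariant differential operators on the Heisenberg
group, {\it J. Funct. Anal.} 148 (1997), 368--383.

\bibitem{MPR2} D.~M\"uller, M.~M.~Peloso and F.~Ricci, On local
solvability for complex coefficient differential operators on the
Heisenberg group, {\it J. Reine Angew. Math.} 513 (1999).

\bibitem{MR} D.~M\"uller and F.~Ricci, Analysis of second order
differential operators on Heisenberg groups II, {\it J. Funct. Anal.} 108
(1992), 296--346.

\bibitem{MRcone} D.~M\"uller and F.~Ricci, Solvability of second-order
left-invariant differential operators on the Heisenberg group satisfying a
cone condition, {\it J. Anal. Math.} 89 (2003), 169--197.

\bibitem{MZ} D.~M\"uller and Z.~Zhang, Local solvability for positive
combinations of generalized sub-Laplacians on the Heisenberg group,
{\it Proc. Amer. Math. Soc.} 129 (2001), 3101--3107.

\bibitem{Sj} J.~Sj\"ostrand, Parametrices for pseudodifferential operators
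with multiple characteristics, {\it Ark. Mat.} 12 (1974), 85--130.

\end{thebibliography}

\end{document}
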